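\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\newcommand{\E}{{\mathbb E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\ld}{LD}
\DeclareMathOperator{\mld}{MLD}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Maximal Large Deviations without Martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
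We give a short, elementary proof of the theorem of Alves, Matias and Melbourne that derives maximal large deviations for invertible systems from decay of correlations. Polynomial and stretched exponential rates both follow from one inequality, proved by a telescoping sum and H\"older's inequality. No martingale inequality or ergodic theorem is used. The same proof raises the stretched exponent from $\omega/2$ to $\omega/(1+\omega)$, and an example shows that this value is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon M\to M$ preserve a probability measure $\mu$, let $\varphi$ be a bounded observable of mean zero, and write $\varphi_n=\sum_{j=0}^{n-1}\varphi\circ f^j$, with $\varphi_0=0$. When $\mu$ is ergodic, \emph{Birkhoff's Ergodic Theorem} says that $\varphi_n/n\to0$ almost surely. The speed of convergence is measured by the \emph{large deviations (LD)} and the \emph{maximal large deviations (MLD)},
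\[
\ld(\varphi,\varepsilon,n)=\mu\Big(\frac{|\varphi_n|}{n}>\varepsilon\Big),
\qquad
\mld(\varphi,\varepsilon,n)=\mu\Big(\sup_{k\ge n}\frac{|\varphi_k|}{k}>\varepsilon\Big).
\]
We are concerned with bounding these quantities in terms of the \emph{correlations}
\[
\rho_{\varphi,\psi}(n)=\Big|\int\varphi\,(\psi\circ f^n)\,d\mu\Big|.
\]

\subsection*{Noninvertible maps}

Suppose that $\rho_{\varphi,\psi}(n)\lesssim\|\psi\|_\infty r(n)$ for every $\psi\in L^\infty$, where $\lesssim$ denotes inequality up to a constant factor. The following results are known.

\begin{itemize}
\item[(1)] For $r(n)=n^{-\beta}$, Melbourne and Nicol~\cite{M09,MN08} proved $\ld(\varphi,\varepsilon,n)\lesssim n^{-\beta}$.
\item[(2)] Bunimovich and Su~\cite{BS23} obtained the same rate for MLD. See also Kachurovskii and Podvigin~\cite{KP13} on the relation between the two rates.
\item[(3)] For $r(n)=e^{-\tau n^\omega}$, Aimino and Freitas~\cite{AF19}, improving on~\cite{AFLV11}, proved $\ld(\varphi,\varepsilon,n)\le2\exp\{-\tau'(\varepsilon^2n)^{\omega/(1+\omega)}\}$.
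\end{itemize}

\subsection*{Invertible maps}

If $f$ is invertible and $\varphi\ne0$, uniform decay against all of $L^\infty$ is impossible. Demers, Melbourne and Nicol~\cite{DMN20} worked instead with two conditions: decay against bounded functions that are constant on stable leaves, and decay of the mean oscillation of $\varphi\circ f^n$ on these leaves. Under these conditions, Alves, Matias and Melbourne~\cite[Theorem~A]{AMM26} recently proved counterparts of (2) and (3).

\begin{itemize}
\item[(2$'$)] For $r(n)=n^{-\beta}$, one has $\mld(\varphi,\varepsilon,n)\lesssim\varepsilon^{-p}n^{-\beta}$ for each $p>\max\{2,2\beta\}$.
\item[(3$'$)] For $r(n)=e^{-\tau n^\omega}$, one has $\mld(\varphi,\varepsilon,n)\lesssim\exp\{-\tau'(\varepsilon^2n)^{\omega/2}\}$.
\end{itemize}

Their proof, the only one we know of, reverses time and applies a maximal inequality for non-adapted sequences due to Dedecker, Merlev\`ede and P\`ene~\cite[Corollary~3.9]{DMP13}, which itself rests on martingale theory. The resulting dyadic sums are estimated in each regime. The proof ends with the recursion of~\cite{BS23} for polynomial rates, and with exponential moments for stretched exponential rates.

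\subsection*{MLD without martingales}

We prove (2$'$) and (3$'$) from first principles, the latter with the better exponent of~(3). The idea is to subtract the drift before taking moments, that is, to estimate
\[
U=\max_{0\le k\le N}(\varphi_k-k\varepsilon)
\]
instead of $\max_{k\le N}|\varphi_k|$. Invariance of $\mu$ alone gives $\varepsilon\int U^q\,d\mu\le\int\varphi\,U^q\,d\mu$. The right side is a correlation between $\varphi$ and a function of the forward orbit. Removing the terms of the orbit one at a time bounds it by a quantity of degree $q-1$ in $\|U\|_q$. Since the left side has degree $q$, this bounds $\|U\|_q$, and Markov's inequality gives MLD.

The individual devices are classical. The first inequality is a weighted form of Garsia's proof~\cite{G65} of the maximal ergodic theorem, and is akin to Kingman's bound~\cite{K62} for the waiting time in a queue. Garsia's idea was applied to maxima of dependent sums by Rio~\cite[Chapter~3]{R00} and by Dedecker and Rio~\cite{DR00}. Telescoping inside a covariance underlies the moment inequalities for adapted sequences of Rio~\cite[Theorem~2.5]{R00} and of Dedecker and Doukhan~\cite{DD03}; the former is the main tool in~\cite{AF19,M09}. In Section~\ref{sec:DC} we use the duality argument of~\cite{DMN20,MN08}, and we condition at half the time lag, as is customary for functions of mixing processes~\cite{McL75}. Our contribution is to combine these devices for the function $U$, so that a single computation handles both the maximum and the lack of adaptedness. No result from these papers is assumed.

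\bigskip

Section~\ref{sec:state} states the theorem of~\cite{AMM26} and the stronger form that we prove. Section~\ref{sec:tel} contains the estimate for $U$, and Section~\ref{sec:DC} deduces both theorems. Section~\ref{sec:ex}, which is not needed for the proofs, shows that the new exponent is optimal.

\section{Statement of the main results}\label{sec:state}

We keep the notation of~\cite{AMM26} for rates.

\begin{defn}\label{defn:r}
In the \textbf{stretched exponential case}, $\tau>0$ and $\omega\in(0,1]$ are given, $\tau'>0$ is a small enough constant, and
\[
r(n)=e^{-\tau n^\omega},\qquad r'(\varepsilon,n)=\exp\{-\tau'\varepsilon^\omega n^{\omega/2}\}.
\]
In the \textbf{polynomial case}, $\beta>0$ and $p>\max\{2,2\beta\}$ are given, and
\[
r(n)=n^{-\beta},\qquad r'(\varepsilon,n)=\varepsilon^{-p}n^{-\beta}.
\]
\end{defn}

Throughout, $f$ is a measure-preserving transformation of a probability space $(M,\cF,\mu)$, and $\cF_0\subset\cF$ is a $\sigma$-algebra with $f^{-1}\cF_0\subset\cF_0$.

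\begin{thmx}[Alves, Matias and Melbourne]\label{thm:A}
Let $f$ be invertible and ergodic, and let $\cF_0$ be generated by a countable measurable partition $\cW$. Suppose that $\varphi\in L^\infty$ has mean zero and that, for some $C>0$ and all $n\ge1$,
\begin{itemize}
\item[(i)] $\rho_{\varphi,\psi}(n)\le C\|\psi\|_\infty r(n)$ whenever $\psi\in L^\infty(\cF_0)$;
\item[(ii)] $\sum_{W\in f^n\cW}\mu(W)\diam\varphi(W)\le Cr(n)$.
\end{itemize}
Then $\mld(\varphi,\varepsilon,n)\le C'r'(\varepsilon,n)$, with $C'$ independent of $n\ge1$ and $\varepsilon>0$.
\end{thmx}

In applications $\cW$ is an uncountable family of stable leaves, and the sum in~(ii) is to be read as an integral, as in~\cite[Theorem~3.1]{DMN20}. The next theorem covers both readings, because $\cF_0$ is arbitrary. It requires neither invertibility nor ergodicity.

\begin{thmx}\label{thm:B}
Suppose that $\varphi\in L^\infty$ has mean zero and that, for some $C>0$ and all $n\ge1$, condition~{\rm(i)} holds together with
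\begin{itemize}
\item[(ii$'$)] $\|\varphi\circ f^n-\E(\varphi\circ f^n|\cF_0)\|_1\le Cr(n)$.
\end{itemize}
Then the following hold, with constants $\tau',C'>0$ independent of $n\ge1$ and $\varepsilon>0$.
\begin{itemize}
\item[(a)] If $r(n)=e^{-\tau n^\omega}$, then $\mld(\varphi,\varepsilon,n)\le C'\exp\{-\tau'(\varepsilon^2n)^{\omega/(1+\omega)}\}$.
\item[(b)] If $r(n)=n^{-\beta}$, $p\ge2$ and $p>2\beta$, then $\mld(\varphi,\varepsilon,n)\le C'\varepsilon^{-p}n^{-\beta}$.
\end{itemize}
\end{thmx}

The results of~\cite{AMM26} on partially hyperbolic sets, Young towers and billiards are applications of Theorem~\ref{thm:A}. Their derivation from it is unchanged, and we do not repeat it.

\section{MLD via Telescoping}\label{sec:tel}

No mixing is assumed in this section. Fix a measurable $\varphi$ with $|\varphi|\le1$, a real number $q\ge1$, an integer $N\ge1$ and any $\sigma$-algebras $\cF\supset\cG_0\supset\cG_1\supset\cdots$. Put
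\[
Y_j=\E(\varphi\circ f^j|\cG_j),\qquad
A=\sum_{j=0}^{N-1}\|\E(\varphi|\cG_j)\|_q,\qquad
B=\sum_{j=0}^{N-1}\|\varphi\circ f^j-Y_j\|_q.
\]

\begin{thm}\label{thm:key}
For every $\varepsilon>0$, the function $U=\max_{0\le k\le N}(\varphi_k-k\varepsilon)$ satisfies
\[
\|U\|_q\le\frac{2q}{\varepsilon}\,(A+B).
\]
\end{thm}

\begin{proof}
Note that $0\le U\le N$. We may assume that $\|U\|_q>0$, and hence that $\varepsilon<1$.

Where $U>0$, the maximum is attained at some $k\ge1$, so $U\le\varphi-\varepsilon+U\circ f$ there. Multiply by $U^q$ and integrate. Since $\int U^q\,(U\circ f)\,d\mu\le\int U^{q+1}\,d\mu$ by H\"older's inequality and invariance, we get
\begin{equation}\label{eq:garsia}
\varepsilon\|U\|_q^q\le\int\varphi\,U^q\,d\mu.
\end{equation}

To telescope the right side, define
\[
V_j=\max_{j\le k\le N}\sum_{i=j}^{k-1}(Y_i-\varepsilon),\qquad 0\le j\le N.
\]
Each $V_j$ is nonnegative and $\cG_j$-measurable, and $V_N=0$. For $j<N$ we have $V_j=\max\{0,\,Y_j-\varepsilon+V_{j+1}\}$, so $|V_j-V_{j+1}|\le|Y_j-\varepsilon|\le2$. Replacing every $Y_i$ by $\varphi\circ f^i$ changes $V_j$ by at most $\sum_{i<N}|\varphi\circ f^i-Y_i|$. The function obtained lies between $0$ and $U\circ f^j$, and equals $U$ when $j=0$. Therefore
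\[
\|U-V_0\|_q\le B\qquad\text{and}\qquad \|V_j\|_q\le K:=\|U\|_q+B.
\]

If $G,H\ge0$ have $L^q$ norm at most $K$ and $h$ is bounded, then H\"older's inequality gives
\begin{equation}\label{eq:holder}
\begin{aligned}
\int h\,(G^q-H^q)\,d\mu
&=q\int_0^1\!\!\int h\,(G-H)\big(tG+(1-t)H\big)^{q-1}\,d\mu\,dt\\
&\le qK^{q-1}\|h\,(G-H)\|_q.
\end{aligned}
\end{equation}
Using that $V_j^q-V_{j+1}^q$ is $\cG_j$-measurable, and then applying~\eqref{eq:holder} to each term, we find
\begin{equation}\label{eq:tel}
\begin{aligned}
\int\varphi\,U^q\,d\mu
&=\int\varphi\,(U^q-V_0^q)\,d\mu+\sum_{j=0}^{N-1}\int\E(\varphi|\cG_j)\,(V_j^q-V_{j+1}^q)\,d\mu\\
&\le qK^{q-1}(B+2A).
\end{aligned}
\end{equation}

Finally, $\|U\|_q^q=(K-B)^q\ge K^{q-1}(K-qB)$ by convexity. So \eqref{eq:garsia} and~\eqref{eq:tel} give $\varepsilon(K-qB)\le q(B+2A)$, whence $\varepsilon\|U\|_q\le\varepsilon K\le2q(A+B)$.
\end{proof}

\begin{cor}\label{cor:key}
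For all $\varepsilon>0$ and $1\le n\le N$,
\[
\mu\Big(\max_{n\le k\le N}\frac{|\varphi_k|}{k}>\varepsilon\Big)\le2\Big(\frac{8q\,(A+B)}{\varepsilon^2n}\Big)^q.
\]
\end{cor}

\begin{proof}
If $\varphi_k>k\varepsilon$ and $k\ge n$, then $\varphi_k-k\varepsilon/2>n\varepsilon/2$. Apply Markov's inequality and Theorem~\ref{thm:key} with $\varepsilon/2$ in place of $\varepsilon$, and do the same for $-\varphi$.
\end{proof}

\section{From Decay of Correlations to MLD}\label{sec:DC}

We now prove Theorem~\ref{thm:B}, and then deduce Theorem~\ref{thm:A}. Dividing $\varphi$ and $\varepsilon$ by a fixed number affects only the constants, so we assume that $|\varphi|\le1$ and $C\ge1$. Set $r(0)=1$.

\begin{lemma}\label{lem:rate}
Under the hypotheses of Theorem~\ref{thm:B}, for all $q\ge1$, $\varepsilon>0$ and $1\le n\le N$,
\[
\mu\Big(\max_{n\le k\le N}\frac{|\varphi_k|}{k}>\varepsilon\Big)\le2\bigg(\frac{64Cq}{\varepsilon^2n}\sum_{m=0}^{N-1}r(m)^{1/q}\bigg)^q.
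\]
\end{lemma}

\begin{proof}
Take $\cG_j=f^{-m}\cF_0$, where $m=\lfloor j/2\rfloor$. Suppose that $m\ge1$. The sign of $\E(\varphi|\cG_j)$ has the form $\psi\circ f^m$ with $\psi\in L^\infty(\cF_0)$ and $|\psi|\le1$, so by~(i),
\[
\|\E(\varphi|\cG_j)\|_1=\int\varphi\,(\psi\circ f^m)\,d\mu\le Cr(m).
\]
Also $Y_j=\E(\varphi\circ f^{j-m}|\cF_0)\circ f^m$, so by~(ii$'$),
\[
\|\varphi\circ f^j-Y_j\|_1\le Cr(j-m)\le Cr(m).
\]
Both functions are bounded by $2$, so both have $L^q$ norm at most $2Cr(m)^{1/q}$. This last bound holds trivially for $m=0$. Each $m$ arises from at most two values of $j$, so $A+B\le8C\sum_{m<N}r(m)^{1/q}$. Now use Corollary~\ref{cor:key}.
\end{proof}

\subsection{Stretched Exponential Case}

\begin{proof}[Proof of Theorem~\ref{thm:B}(a)]
We have $\sum_{m\ge0}e^{-\tau m^\omega/q}\le1+q^{1/\omega}\int_0^\infty e^{-\tau t^\omega}\,dt$. Letting $N\to\infty$ in Lemma~\ref{lem:rate} therefore gives a constant $C_1=C_1(C,\tau,\omega)$ such that
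\[
\mld(\varphi,\varepsilon,n)\le2\Big(\frac{C_1\,q^{1+1/\omega}}{\varepsilon^2n}\Big)^q\quad\text{for all $q\ge1$}.
\]
Choose $q=\big(\varepsilon^2n/(eC_1)\big)^{\omega/(1+\omega)}$. If $q\ge1$, the bound equals $2e^{-q}$. If $q<1$, then $e^{1-q}>1$. In both cases $\mld(\varphi,\varepsilon,n)\le e^{1-q}$, which is the claim.
\end{proof}

\subsection{Polynomial Case}

\begin{proof}[Proof of Theorem~\ref{thm:B}(b)]
Choose $q=p/2$ and $N=2n$. Then $q\ge1$ and $q>\beta$, so $\sum_{m<2n}r(m)^{1/q}\lesssim n^{1-\beta/q}$. Lemma~\ref{lem:rate} gives a constant $C_2=C_2(C,\beta,p)$ such that
\[
\mu\Big(\max_{n\le k\le2n}\frac{|\varphi_k|}{k}>\varepsilon\Big)\le C_2\,\varepsilon^{-p}n^{-\beta}.
\]
Adding these bounds for $n,2n,4n,\dots$ yields $\mld(\varphi,\varepsilon,n)\le C_2(1-2^{-\beta})^{-1}\varepsilon^{-p}n^{-\beta}$.
\end{proof}

\subsection{Partitions}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
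On each $W\in\cW$ of positive measure, $\E(\varphi\circ f^n|\cF_0)$ is the average of $\varphi\circ f^n$ over $W$, so it differs from $\varphi\circ f^n$ by at most $\diam\varphi(f^nW)$. Since $\mu(W)=\mu(f^nW)$, condition~(ii) implies~(ii$'$), and Theorem~\ref{thm:B} applies. Part~(b) settles the polynomial case. Part~(a) settles the stretched exponential case, because $\omega\le1$ implies
\[
\varepsilon^\omega n^{\omega/2}=(\varepsilon^2n)^{\omega/2}\le1+(\varepsilon^2n)^{\omega/(1+\omega)}.\qedhere
\]
\end{proof}

For an uncountable measurable partition, the integral form of~(ii) implies~(ii$'$) in the same way, with averages taken against the conditional measures on the leaves.

\section{Example: optimality of the exponent}\label{sec:ex}

Aimino and Freitas~\cite{AF19} asked whether the exponent $\omega/(1+\omega)$ is optimal. Better bounds are available for maps with more structure~\cite{CDM22}. Under the hypotheses of Theorem~\ref{thm:B} alone, the exponent cannot be increased, even for LD.

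\begin{example}
Fix $\omega\in(0,1]$ and let $k_\ell=\lceil\ell^\omega\rceil$. Consider the two-sided Bernoulli shift on the symbols $(\ell,\sigma)$, where $\ell\ge1$ and $\sigma\in\{-1,1\}^{k_\ell}$, with probabilities proportional to $e^{-\ell^\omega}2^{-k_\ell}$. Over the sequences with zeroth symbol $(\ell,\sigma)$, build a column made of $k_\ell$ blocks of $\ell$ consecutive levels, and let $\varphi=\sigma_i$ on the $i$th block. The height is integrable, so this tower defines an invertible ergodic system $(f,M,\mu)$.

Let $\cE$ be the $\sigma$-algebra generated by the level and by the two-sided sequence of lengths $(\ell_i)$, so that $f^{-1}\cE=\cE$. Let $\cF_0$ be generated by $\cE$ and the functions $\varphi\circ f^j$, $j\ge0$. Then $f^{-1}\cF_0\subset\cF_0$ and the left side of~(ii$'$) is zero.

Given $\cE$, the signs of the blocks are independent and symmetric. In particular, $\varphi$ has mean zero. On $\{\ell_0\le n\}$ the orbit has left its initial block by time $n$, so $\E(\varphi|f^{-n}\cF_0)=0$ there. Thus, for $\psi\in L^\infty(\cF_0)$ with $|\psi|\le1$,
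\[
\rho_{\varphi,\psi}(n)\le\mu(\ell_0>n)\lesssim\sum_{\ell>n}\ell k_\ell\,e^{-\ell^\omega}\lesssim e^{-n^\omega/2},
\]
which is~(i) with $\tau=1/2$.

Now take $\ell=\lceil n^{1/(1+\omega)}\rceil$, so that $\ell k_\ell\ge n$ and $k_\ell\le n^{\omega/(1+\omega)}+2$. On the base of the column with symbol $(\ell,(1,\dots,1))$ we have $\varphi_n=n$. Hence, for $0<\varepsilon<1$,
\[
\ld(\varphi,\varepsilon,n)\gtrsim e^{-\ell^\omega}2^{-k_\ell}\gtrsim\exp\{-2n^{\omega/(1+\omega)}\}.
\]
Since $\varphi$ is $\cF_0$-measurable, the factor $(f,M,\cF_0,\mu)$ gives the same lower bound in the noninvertible setting of~\cite{AF19}.
\end{example}

\end{document}
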